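\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\newcommand{\pto}{\stackrel{P}{\rightarrow}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of the point impact limit theorem\\ in functional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of McKeague and Sen on least squares estimation of a sensitive time point when the predictor is a fractional Brownian motion. A single expansion of the sum of squares yields consistency, the rates of convergence and the joint limit distribution. Its linear term is given exactly by one fractional Brownian motion, and its quadratic term is controlled by Kolmogorov's continuity criterion. No empirical process theory is used, and the errors need only a finite variance. The tightness of the estimator, asserted in the original proof, is also examined. It fails for minimization over the whole parameter space, and it holds once an extreme corner of that space is removed.
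\end{abstract}

\section{Introduction}

This paper concerns the \textit{point impact} model of McKeague and Sen \cite{ms},
\begin{equation}\label{model}
Y=\alpha+\beta X(\theta)+\varepsilon ,
\end{equation}
in which a scalar response depends on a random trajectory $\{X(t),\,t\in[0,1]\}$ through its value at one unknown time. The error is independent of $X$, with $E\varepsilon=0$ and $E\varepsilon^2=\sigma^2<\infty$. From $n$ independent observations, $\eta=(\alpha,\beta,\theta)$ is estimated by minimizing
\[
S_n(\eta)=\sum_{i=1}^n[Y_i-\alpha-\beta X_i(\theta)]^2 .
\]
The main result of \cite{ms}, Theorem 2.1 there, treats a fractional Brownian motion (fBm) $X$ with Hurst exponent $H$. The coefficients are then estimated at rate $\sqrt n$, and the time point at rate $n^{1/(2H)}$ with a non-Gaussian limit. Our aim is to prove this by elementary means.

The model was motivated by gene expression profiles, and it has been extended in several directions. Lindquist and McKeague \cite{lm} considered logistic regression with Brownian-like predictors. Kneip, Po{\ss} and Sarda \cite{kps} allowed several points of impact together with a functional linear term, and Po{\ss} et al.\ \cite{poss} allowed a nonparametric regression function. The last two papers obtain rates for different estimators of the locations. For the least squares limit law in (\ref{model}), the only proof we know is the original one. It obtains consistency from Glivenko--Cantelli theorems. It obtains the rate from a nine-term envelope, a maximal inequality for fBm, bracketing entropy bounds and the general rate theorem of \cite{vw}. Further maximal inequalities are then used to identify the local limit.

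Two observations replace this machinery. First, $\sum_i\varepsilon_iX_i$ is exactly a random multiple of an fBm. McKeague and Sen use this fact on bounded sets of local parameters (\cite{ms}, Section 8.3); we use it on the whole time axis. Second, if $f$ is Gaussian, then $f^2/\|f\|_2$ is a Lipschitz function of $f$ in every $L^p$. Kolmogorov's criterion therefore controls the quadratic part of $S_n$ at all scales at once, and the square need not be multiplied out. The resulting bound is a relative of the matrix deviation inequalities of Schechtman \cite{sch} and Liaw et al.\ \cite{lmpv}, and the latter paper also combines such a bound with normalized errors to study constrained least squares. Those inequalities are deeper than what is needed here, and we do not use them.

One point in the original statement needs repair. The parameter space in \cite{ms} is $\R^2\times[0,1]$, and the proof starts by asserting that the estimator is uniformly tight. We show that a minimizer over this whole space, if there is one, interpolates the data and is inconsistent whenever $\sigma>0$. Thus some restriction is unavoidable. Our theorem covers every tight sequence of least squares estimators, and hence every case in which the original conclusion can hold. We also prove tightness under a very mild restriction.

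The theorem is stated in Section \ref{LSE}, and the parameter space is discussed in Section \ref{space}. Section \ref{conc} contains concluding remarks. All proofs are collected in Section \ref{proofs}.

\section{Limit distribution of the least squares estimator}\label{LSE}

Recall that a standard fBm $\{B_H(t),\,t\in\R\}$ is a continuous centered Gaussian process with covariance
\begin{equation}\label{cov}
C_H(s,t)=\tfrac12\bigl(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\bigr).
\end{equation}
For $c>0$ and any $s$, the process $c^{-H}[B_H(s+c\,\cdot)-B_H(s)]$ is again an fBm.

Let $(X_i,Y_i)$, $i\le n$, be i.i.d.\ from (\ref{model}), with true parameter $\eta_0=(\alpha_0,\beta_0,\theta_0)$ in $\Xi=\R^2\times[0,1]$. We use the first two conditions of \cite{ms}:
\begin{itemize}
\item[(A1)] $X$ is a standard fBm, and $0<H<1$.
\item[(A2)] $\theta_0\in(0,1)$ and $\beta_0\neq0$.
\end{itemize}

Call $\hat\eta_n=(\hat\alpha_n,\hat\beta_n,\hat\theta_n)\in\Xi$ a \textit{least squares estimator} if, for some fixed neighborhood $G$ of $\eta_0$, we have $S_n(\hat\eta_n)\le\inf_GS_n$ with probability tending to one. This includes any minimizer over $\Xi$, or over a subset of $\Xi$ containing $G$. Put
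\[
\Xi_n=\{\eta\in\Xi:\ \theta\ge2^{-n}\ \text{ or }\ |\beta|\le2^{nH}\}.
\]
Each bounded subset of $\Xi$ lies in $\Xi_n$ for all large $n$.

\begin{theorem}\label{main}
Assume \textup{(A1)} and \textup{(A2)}. Let $\hat\eta_n$ be a least squares estimator that is tight or, more generally, satisfies $P(\hat\eta_n\in\Xi_n)\to1$. Then $\hat\eta_n\pto\eta_0$, and
\begin{align*}
\zeta_n&\equiv\bigl(\sqrt n(\hat\alpha_n-\alpha_0),\ \sqrt n(\hat\beta_n-\beta_0),\ n^{1/(2H)}(\hat\theta_n-\theta_0)\bigr)\\
&\dto\Bigl(\sigma Z_1,\ \theta_0^{-H}\sigma Z_2,\ \argmin_{t\in\R}\Bigl\{2\frac{\sigma}{|\beta_0|}B_H(t)+|t|^{2H}\Bigr\}\Bigr)\equiv\zeta .
\end{align*}
Here $Z_1$, $Z_2$ and $B_H$ are independent, $Z_1$ and $Z_2$ are standard normal, and the minimizer is almost surely unique.
\end{theorem}

\subsection*{Remarks}
\begin{enumerate}
\item The limit law is proved in \cite{ms} under the further condition (A3) that $E|\varepsilon|^{2+\delta}<\infty$ for some $\delta>0$. This is not needed here. The errors enter only through the central limit theorem for $\sum\varepsilon_i$ and the law of large numbers for $\sum\varepsilon_i^2$.
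\item The condition $P(\hat\eta_n\in\Xi_n)\to1$ is necessary as well as sufficient, since every consistent estimator satisfies it.
\item The condition holds by construction if $S_n$ is minimized over a fixed compact set, over $\R^2\times[2^{-n},1]$, or over $\R\times[-n,n]\times[0,1]$. None of these choices involves $H$.
\end{enumerate}

\section{The parameter space near time zero}\label{space}

Rescaling $X(\theta)$ does not affect the fit when $\beta$ is unrestricted. As $\theta\downarrow0$, the rescaled predictor runs through infinitely many nearly independent values, and these can match any response vector.

\begin{proposition}\label{counter}
Assume \textup{(A1)} and \textup{(A2)}. For every $n$, $\inf_\Xi S_n=0$ almost surely. If $\sigma>0$, then for every compact $K\subset\Xi$ the probability that $K$ contains a minimizer of $S_n$ over $\Xi$ tends to zero.
\end{proposition}

The next result shows that the difficulty is confined to the corner $\Xi\setminus\Xi_n$.

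\begin{proposition}\label{box}
Assume \textup{(A1)} and \textup{(A2)}. There is a compact set $K\subset\Xi$ such that, with probability tending to one,
\[
\{\eta\in\Xi_n:\ S_n(\eta)\le S_n(\eta_0)\}\subset K .
\]
\end{proposition}

On this event $S_n$ attains its minimum over every closed subset of $\Xi_n$ that contains $\eta_0$. So the estimators in Remark 3, and the minimizer over $\Xi_n$ itself, exist with probability tending to one. The simulations in \cite{ms} use a finite grid of time points and are not affected by Proposition \ref{counter}.

\section{Concluding remarks}\label{conc}

The part of the argument that corresponds to Sections 8.1--8.3 of \cite{ms} is Sections \ref{prelim}--\ref{limit} below. Its main simplification is that one inequality, valid on any compact parameter set, gives consistency and all three rates together. No preliminary localization or peeling is needed. In addition, tightness of the local noise process is automatic, because its law does not depend on $n$. The remaining two sections of proofs deal with the tightness of the estimator, which was not proved in \cite{ms}.

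The method relies on the Gaussian design and on its independence from the errors. The bootstrap results of \cite{ms} are conditional on the trajectories, and we have not treated them or the misspecified models.

\section{Proofs}\label{proofs}

We first prove two lemmas. We then expand $S_n$, read off the rates, and pass to the limit in the same expansion. Throughout, $\|\cdot\|_p$ is the $L^p(P)$ norm, and $P$ means outer probability where necessary. By enlarging the probability space, we take the $X_i$ to be fBms on all of $\R$, still independent of the errors. Fix $p=9/H$. We use two classical moment bounds.

\medskip\noindent
\textit{Kolmogorov's criterion} (\cite{ry}, Chapter I, Theorem 2.1 and its proof). Let $K\subset\R^k$ be a compact box with $k\le4$, so that $k/p<H/2$. If $\|R_u-R_v\|_p\le A|u-v|^H$ on $K$, then $R$ has a modification satisfying $|R_u-R_v|\le\xi|u-v|^{H/2}$ for all $u,v\in K$, where $\|\xi\|_p\le CA$ and $C$ depends only on $K$ and $H$.

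\medskip\noindent
\textit{The Marcinkiewicz--Zygmund inequality} (\cite{ct}, Section 10.3). For i.i.d.\ variables $T_i\in L^p$, we have $\|n^{-1/2}\sum_{i\le n}(T_i-ET_i)\|_p\le C_p\|T_1\|_p$.

\subsection{Preliminaries}\label{prelim}

\begin{lemma}\label{quad}
Let $\{f_u,\,u\in K\}$ be a continuous Gaussian process, not necessarily centered, on a compact box $K\subset\R^k$, $k\le4$. Suppose that $\|f_u-f_v\|_2\le A|u-v|^H$ and that $f_{u_0}=0$ for some $u_0\in K$. Then i.i.d.\ copies $f_{u,i}$ satisfy, almost surely,
\begin{equation}\label{dev}
\Bigl|\sum_{i=1}^nf_{u,i}^2-n\|f_u\|_2^2\Bigr|\le\xi_n\sqrt n\,\|f_u\|_2\,|u-u_0|^{H/2}\qquad\text{for all }u\in K,
\end{equation}
where $\|\xi_n\|_p\le CA$ and $C$ depends only on $K$ and $H$.
\end{lemma}

\begin{proof}
There is a constant $c_p$ with $\|Z\|_{2p}\le c_p\|Z\|_2$ for every normal variable $Z$. Let $f,g$ be jointly normal with $a=\|f\|_2\ge b=\|g\|_2>0$. Then
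\[
\frac{f^2}{a}-\frac{g^2}{b}=(f-g)\frac{f+g}{a}-(a-b)\frac{g^2}{ab}.
\]
Since $a-b\le\|f-g\|_2$, the Cauchy--Schwarz inequality bounds the $L^p$ norm of this difference by $3c_p^2\|f-g\|_2$. With the convention $0/0=0$, the bound also holds when $b=0$. By the Marcinkiewicz--Zygmund inequality,
\[
R_u=n^{-1/2}\sum_{i=1}^n\Bigl(\frac{f_{u,i}^2}{\|f_u\|_2}-\|f_u\|_2\Bigr)
\]
therefore satisfies $\|R_u-R_v\|_p\le3c_p^2C_pA|u-v|^H$, and $R_{u_0}=0$. Kolmogorov's criterion gives (\ref{dev}) on a countable dense subset of $K$. Both sides of (\ref{dev}) are continuous in $u$.
\end{proof}

The second lemma is known; uniqueness follows from Lemma 2.6 of Kim and Pollard \cite{kp}. For completeness we give a proof, by a differentiability argument of the kind used by Pimentel \cite{pim}.

\begin{lemma}\label{fbm}
Almost surely, $\sup_{t\in\R}|B_H(t)|/(1+|t|^{3H/2})<\infty$. For each $c\in\R$, the function $|t|^{2H}+cB_H(t)$ almost surely has exactly one minimizer.
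\end{lemma}

\begin{proof}
The process $|t|^{2H}B_H(1/t)$, $t\neq0$, has covariance (\ref{cov}). By Kolmogorov's criterion it is bounded by $\xi|t|^{H/2}$ for $0<|t|\le1$. Hence $|B_H(t)|\le\xi|t|^{3H/2}$ for $|t|\ge1$. This proves the first claim and the existence of a minimizer.

For uniqueness we may assume $c\ne0$. Fix a rational $u\neq0$ and write $B_H(t)=B_H(u)\gamma(t)+B'(t)$, where $\gamma(t)=C_H(t,u)/|u|^{2H}=O(|t|^H)$ and $B'$ is independent of $B_H(u)$. Given $B'$, the function
\[
\phi(x)=\min_t\{|t|^{2H}+cB'(t)+cx\gamma(t)\}
\]
is finite and concave, so it is almost surely differentiable at $x=B_H(u)$. Each minimizer $t$ gives a supporting line at that point with slope $c\gamma(t)$. Thus, almost surely, any two minimizers $s,t$ satisfy $C_H(s,u)=C_H(t,u)$ for all rational $u$, and hence for all real $u$. Taking $u=s$ and $u=t$ gives $|s-t|^{2H}=0$.
\end{proof}

\subsection{Consistency and rate of convergence}\label{rate}

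Set $r_n=n^{1/(2H)}$, and associate with $\eta$ the local parameter
\[
h=(h_1,h_2,h_3)=\bigl(\sqrt n(\alpha-\alpha_0),\ \sqrt n(\beta-\beta_0),\ r_n(\theta-\theta_0)\bigr).
\]
The function $q(h)=h_1^2+\theta_0^{2H}h_2^2+\beta_0^2|h_3|^{2H}$ satisfies $q(h)=nq(\eta-\eta_0)$. Let
\[
f_\eta=\alpha-\alpha_0+\beta X(\theta)-\beta_0X(\theta_0),\qquad\rho(\eta)=\|f_\eta\|_2 ,
\]
so that
\begin{equation}\label{basic}
L_n(h)\equiv S_n(\eta)-S_n(\eta_0)=\sum_{i=1}^nf_{\eta,i}^2-2\sum_{i=1}^n\varepsilon_if_{\eta,i}.
\end{equation}
Fix a compact box $K\subset\Xi$ with $\eta_0$ in its interior.

\medskip\noindent\textit{The mean.} By (\ref{cov}),
\[
\rho^2(\eta)=(\alpha-\alpha_0)^2+\theta_0^{2H}(\beta-\beta_0)^2+\beta\beta_0|\theta-\theta_0|^{2H}+\beta(\beta-\beta_0)(\theta^{2H}-\theta_0^{2H}).
\]
Near $\eta_0$ the last term is $O(|\beta-\beta_0||\theta-\theta_0|)$, which is $o(q(\eta-\eta_0))$ because $H<1$. So
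\begin{equation}\label{ratio}
\rho^2(\eta)/q(\eta-\eta_0)\to1\qquad\text{as }\eta\to\eta_0 .
\end{equation}
For $0<s<t$, the $L^2$ triangle with vertices $0,X(s),X(t)$ has longest side $t^H<s^H+(t-s)^H$. Hence $X(s)$ and $X(t)$ are linearly independent, and (A2) gives $\rho(\eta)>0$ for all $\eta\ne\eta_0$. By continuity and (\ref{ratio}), there are constants $0<c<C$ with
\begin{equation}\label{equiv}
c\,q(h)\le n\rho^2(\eta)\le Cq(h),\qquad\eta\in K.
\end{equation}

\medskip\noindent\textit{The noise.} Let $U_n=n^{-1/2}\sum\varepsilon_i$ and $\sigma_n^2=n^{-1}\sum\varepsilon_i^2$. Write $\varepsilon_i=\sqrt n\,\sigma_nw_i$ with $\sum w_i^2=1$, taking $w=(1,0,\dots,0)$ if $\sigma_n=0$. Define
\[
V_n=\sum_{i=1}^nw_iX_i,\qquad W_n(t)=\sqrt n\,[V_n(\theta_0+t/r_n)-V_n(\theta_0)].
\]
Given the errors, $V_n$ is a standard fBm. So for every $n$, both $V_n$ and $W_n$ are standard fBms, and the pair is independent of the errors.

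\medskip\noindent\textit{The expansion.} Lemma \ref{quad} applies to $f_\eta$ on $K$, since
\[
\|f_\eta-f_{\eta'}\|_2\le|\alpha-\alpha'|+|\beta-\beta'|+|\beta||\theta-\theta'|^H .
\]
Thus (\ref{basic}) becomes
\begin{equation}\label{expand}
L_n(h)=n\rho^2(\eta)-2\bigl[h_1U_n+\sigma_nh_2V_n(\theta_0)+\sigma_n\beta W_n(h_3)\bigr]+D_n(\eta),
\end{equation}
where, by (\ref{dev}) and (\ref{equiv}),
\begin{equation}\label{rem}
|D_n(\eta)|\le O_P(1)\,q(h)^{1/2}|\eta-\eta_0|^{H/2}\qquad\text{uniformly on }K .
\end{equation}

The variables $U_n$, $\sigma_n$ and $V_n(\theta_0)$ are $O_P(1)$. So is $\sup_t|W_n(t)|/(1+|t|^{3H/2})$, which is finite by Lemma \ref{fbm} and has a law that does not depend on $n$. Hence there is $M_n=O_P(1)$ such that
\begin{equation}\label{lower}
L_n(h)\ge c\,q(h)-M_n\bigl(1+q(h)^{3/4}\bigr)\qquad\text{for all }\eta\in K.
\end{equation}
With probability tending to one, $L_n(\zeta_n)\le L_n(0)=0$. If also $\hat\eta_n\in K$, then (\ref{lower}) forces $q(\zeta_n)\le\max\{1,(2M_n/c)^4\}$.

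Now $\hat\eta_n$ is tight, either by assumption or by Proposition \ref{box}, which is proved in Section \ref{boxproof}. So $K$ can be chosen to make $\limsup_nP(\hat\eta_n\notin K)$ as small as we wish. It follows that $\zeta_n=O_P(1)$, and in particular $\hat\eta_n\pto\eta_0$.

\subsection{The limit distribution}\label{limit}

Fix $Q=[-m,m]^3$. The pair $(V_n(\theta_0),W_n)$ is centered Gaussian. Its two marginal laws do not depend on $n$, so it is tight in $\R\times C[-m,m]$. Since $\sqrt n/r_n\to0$,
\[
\Cov\bigl(V_n(\theta_0),W_n(t)\bigr)=\frac{\sqrt n}{2}\bigl(|\theta_0+t/r_n|^{2H}-\theta_0^{2H}\bigr)-\frac{|t|^{2H}}{2\sqrt n}\to0 .
\]
The pair is independent of $U_n$, so the central limit theorem gives
\[
(U_n,V_n(\theta_0),W_n)\dto(\sigma Z_1,\theta_0^HZ_2,B_H),
\]
with independent components. Also $\sigma_n\pto\sigma$. Uniformly in $h\in Q$ we have $\eta\to\eta_0$, so $n\rho^2(\eta)\to q(h)$ by (\ref{ratio}) and $D_n(\eta)\pto0$ by (\ref{rem}). Therefore (\ref{expand}) shows that, in $C(Q)$,
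\[
L_n\dto L,\qquad L(h)=q(h)-2\sigma\bigl[h_1Z_1+\theta_0^Hh_2Z_2+\beta_0B_H(h_3)\bigr].
\]
The function $L$ is a sum of three functions of one variable. By Lemma \ref{fbm} it has a unique minimizer $h^*$ on $\R^3$, and $h^*$ has the law of $\zeta$ because $-B_H$ is also an fBm.

We finish with the usual portmanteau argument (cf.\ \cite{vw}, Theorem 3.2.2). Let $F\subset\R^3$ be closed. The set $\mathcal C$ of functions in $C(Q)$ whose minimum over $Q$ is attained in $F$ is closed. For large $n$, the cube $Q$ corresponds to a subset of $G$. So, outside an event of vanishing probability, $\zeta_n\in F\cap Q$ implies $L_n\in\mathcal C$. Also, $L\in\mathcal C$ and $h^*\in Q$ together imply $h^*\in F$. Hence
\begin{align*}
\limsup_nP(\zeta_n\in F)&\le P(L\in\mathcal C)+\limsup_nP(\zeta_n\notin Q)\\
&\le P(h^*\in F)+P(h^*\notin Q)+\limsup_nP(\zeta_n\notin Q).
\end{align*}
The last two terms vanish as $m\to\infty$, which proves Theorem \ref{main}. \qed

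\subsection{Proof of Proposition \ref{counter}}

By (\ref{cov}), for $s>0$ and $0<\lambda<1$, the correlation of $X(\lambda s)$ and $X(s)$ is
\begin{equation}\label{corr}
\kappa(\lambda)=\frac{1+\lambda^{2H}-(1-\lambda)^{2H}}{2\lambda^H},\qquad\text{and}\quad\kappa(\lambda)\to0\ \text{ as }\lambda\downarrow0 .
\end{equation}
Fix $n$ and let $N(\theta)=\theta^{-H}(X_1(\theta),\dots,X_n(\theta))$ for $0<\theta\le1$. As $\lambda\downarrow0$, the vectors $N(\lambda),\dots,N(\lambda^m)$ converge jointly in law to $m$ independent standard normal vectors in $\R^n$. If $O$ is an open ball of standard normal measure $\pi_O>0$, the probability that $N$ never enters $O$ is therefore at most $(1-\pi_O)^m$ for every $m$, and so it is zero. Using countably many balls, we see that the range of $N$ is almost surely dense in $\R^n$. Since $S_n(0,\theta^{-H},\theta)$ is the squared distance from $N(\theta)$ to $(Y_1,\dots,Y_n)$, we get $\inf_\Xi S_n=0$.

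On any compact box $K$ as in Section \ref{rate}, (\ref{lower}) gives $\inf_KS_n\ge n\sigma_n^2-O_P(1)$. If $\sigma>0$, this is positive with probability tending to one. \qed

\subsection{Proof of Proposition \ref{box}}\label{boxproof}

For $j=0,\dots,n$, let $X^{(j)}(s)=2^{jH}X(2^{-j}s)$, and define $V_n^{(j)}$ from $V_n$ in the same way. All of these are standard fBms. Consider
\[
g_{j,u}=u_1+u_2X(\theta_0)+u_3X^{(j)}(u_4),\qquad u\in[-1,1]^3\times[0,1].
\]
Lemma \ref{quad} applies with $u_0=0$ and with a constant $A$ that does not depend on $j$. Moreover,
\[
n^{-1/2}\sum_i\varepsilon_ig_{j,u,i}=u_1U_n+\sigma_n\bigl[u_2V_n(\theta_0)+u_3V_n^{(j)}(u_4)\bigr],
\]
and $\sup_{[0,1]}|V_n^{(j)}|$ is bounded in $L^p$ by Kolmogorov's criterion. The maximum of $n+1$ variables that are bounded in $L^p$ is $O_P(n^{1/p})$. Hence
\begin{equation}\label{unif}
\max_{j\le n}\sup_u\Bigl\{\Bigl|\frac1n\sum_ig_{j,u,i}^2-\|g_{j,u}\|_2^2\Bigr|+\Bigl|\frac1n\sum_i\varepsilon_ig_{j,u,i}\Bigr|\Bigr\}=O_P(n^{1/p-1/2})=o_P(1).
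\end{equation}

Given $\eta\in\Xi_n$, let $j\le n$ be the largest integer with $\theta\le2^{-j}$. Then
\[
f_\eta=(\alpha-\alpha_0)-\beta_0X(\theta_0)+\beta2^{-jH}X^{(j)}(2^j\theta).
\]
By the definition of $\Xi_n$, either $2^{-j}\le2\theta$ or $|\beta|2^{-jH}\le1$. In addition,
\begin{equation}\label{coef}
|\alpha-\alpha_0|\le\rho(\eta),\qquad|\beta|\theta^H\le\rho(\eta)+|\beta_0| .
\end{equation}
So $f_\eta=C(1+\rho(\eta))\,g_{j,u}$ for some $u\in[-1,1]^3\times[0,1]$, where $C$ depends only on $\beta_0$. By (\ref{basic}) and (\ref{unif}),
\[
n^{-1}[S_n(\eta)-S_n(\eta_0)]=\rho^2(\eta)+o_P(1)(1+\rho(\eta))^2\qquad\text{uniformly on }\Xi_n .
\]
With probability tending to one, the set in the proposition is thus contained in
\[
K=\{\eta\in\Xi:\ \rho(\eta)\le|\beta_0|\theta_0^H/2\}.
\]

It remains to check that the closed set $K$ is bounded. For $0\le\theta<\theta_0$, with $\kappa(0)=0$, minimizing over $\alpha$ and $\beta$ gives
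\[
\rho^2(\eta)\ge\beta_0^2\theta_0^{2H}\bigl[1-\kappa^2(\theta/\theta_0)\bigr].
\]
By (\ref{corr}), $\theta$ is bounded away from zero on $K$. Then (\ref{coef}) bounds $\alpha$ and $\beta$. \qed

\end{document}
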